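# Single-valued parametrizations of the CKM matrix by measurable phases for any number of generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\alpha$, $\beta$ and $\gamma$ parametrizations describe three-generation quark mixing by three moduli and one angle of the unitarity triangle. They require a choice between two roots of a quadratic equation. We construct, for any number $N$ of generations, a parametrization by $N(N-1)/2$ ratios of moduli and $(N-1)(N-2)/2$ quartet phases in which no such choice arises. The parameters are free outside a set of measure zero, and the matrix follows from linear equations. For four generations the phases can be exactly $\beta$, $\gamma$ and $\beta_s$. We also prove that a parametrization using one modulus from each pair $|V_{ij}|,|V_{ji}|$ is ambiguous on an open set, whichever weak phases are chosen. For the Bjorken–Dunietz parameters the ambiguity reaches $2^{N-2}$, and one further modulus removes it for almost every matrix.

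## I. INTRODUCTION

With $N$ generations, the couplings of the $W$ boson to quarks form a unitary $N\times N$ matrix $V$ [1]. Two matrices are physically equivalent when they differ by a rephasing of rows and columns. This leaves $(N-1)^2$ parameters, usually divided into
$$n_r=\tfrac12N(N-1)\ \text{ angles},\qquad n_\phi=\tfrac12(N-1)(N-2)\ \text{ phases}.$$

The phases of Euler-type parametrizations depend on the order of the rotations [2]. CP asymmetries instead probe *weak phases*. By this we mean combinations $\sum n_{ij}\arg V_{ij}$, up to a constant, where the integers $n_{ij}$ have vanishing row and column sums. The best known are
$$\alpha=\arg\Big(-\frac{V_{td}V_{tb}^*}{V_{ud}V_{ub}^*}\Big),\quad \beta=\arg\Big(-\frac{V_{cd}V_{cb}^*}{V_{td}V_{tb}^*}\Big),\quad \gamma=\arg\Big(-\frac{V_{ud}V_{ub}^*}{V_{cd}V_{cb}^*}\Big),$$
together with $\beta_s=\arg(-V_{ts}V_{tb}^*/V_{cs}V_{cb}^*)$.

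Li, Lin, Xu and He [3] parametrized the $3\times3$ matrix by three moduli and one of $\alpha,\beta,\gamma$. A fourth modulus is then a root of a quadratic equation, and the choice of root matters. Let $R_u$ and $R_t$ be the sides of the unitarity triangle with unit base. To leading order in the Cabibbo angle, their cases $\gamma_3$ and $\beta_2$ give, respectively,
$$R_u=\cos\gamma\pm R_t|\cos\alpha|,\qquad R_t=\cos\beta\pm R_u|\cos\alpha|.$$
Such twofold solutions are familiar from studies of the triangle [4]. For the values quoted in Ref. [3], both roots are positive. They merge at $\alpha=90^\circ$, close to the measured value, and there the parametrization is singular.

For three generations, single-valued descriptions by other observables are known. Examples are the four weak phases of Aleksan, Kayser and London [5] (see also Ref. [6]) and the exact Wolfenstein parameters of Ref. [7]. Yang [8] has recently expressed the Euler phases through rephasing invariants involving $\det V$.

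For general $N$, the closest earlier work is that of Bjorken and Dunietz [9]. They use the moduli above the diagonal and $n_\phi$ quartet phases, and the diagonal must again be found from quadratic equations. Moduli alone leave ambiguities for $N\geq4$ [10]. Recursive parametrizations [11] use auxiliary unit vectors as their parameters.

In this paper we ask whether $n_r$ measurable magnitudes and $n_\phi$ weak phases can determine $V$ without a choice of roots, for every $N\ge3$. In Sec. II we show that they can if the magnitudes are ratios of moduli. In Sec. III we count the solutions when moduli are used instead, and show that no choice of weak phases removes the ambiguity. Section IV gives Wolfenstein-like forms.

## II. THE RATIO PARAMETRIZATIONS

Fix any order of the rows and, independently, any order of the columns. We take as parameters
$$r_{ij}=\Big|\frac{V_{ij}}{V_{jj}}\Big|\quad(i<j\le N),\qquad \phi_{ij}=\arg\big(V_{ij}V_{jN}V_{jj}^*V_{iN}^*\big)\quad(i<j<N), \tag{1}$$
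assuming that the elements which appear are nonzero. There are $n_r$ ratios and $n_\phi$ weak phases, all invariant under rephasing.

We can rephase so that $V_{jj}>0$ for $j\geq2$ and $V_{iN}>0$ for all $i$. The parameters then specify the strictly upper triangular matrix $Z$ with elements $z_{ij}=V_{ij}/V_{jj}$:
$$z_{ij}=r_{ij}e^{i\phi_{ij}}\quad(j<N),\qquad z_{iN}=r_{iN}.$$

Let $\Delta_k$ be the leading $k\times k$ minor of $V$. Let $C_k$ be the block formed by rows $1,\dots,k$ and columns $k+1,\dots,N$. Orthonormality of these rows and of these columns gives
$$|\Delta_k|^2=\det(1-C_kC_k^\dagger)=\big|\det (V_{ij})_{i,j>k}\big|^2. \tag{2}$$

We build unnormalized columns $w_k$ from right to left. Put $t_k=(z_{1k},\dots,z_{k-1,k},1)^T$ and $w_N=t_N$. For $k=N-1,\dots,2$, split the columns already found after row $k$, and define
$$(w_{k+1},\dots,w_N)=\begin{pmatrix}P_k\\Q_k\end{pmatrix},\qquad w_k=\begin{pmatrix}t_k\\-(Q_k^\dagger)^{-1}P_k^\dagger t_k\end{pmatrix}. \tag{3}$$
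The block $Q_k$ is square, and $Q_{N-1}=1$. Finally, $w_1$ is the complex conjugate of the vector of cofactors of $(w_2,\dots,w_N)$, and
$$V=\big(w_1/\|w_1\|,\ \dots,\ w_N/\|w_N\|\big). \tag{4}$$

**Result 1.**

(a) *If $\Delta_k\neq0$ for $2\le k\le N-2$, the parameters (1) determine $V$ up to rephasing among all unitary matrices, and $V$ is given by Eqs. (3) and (4).*

(b) *Every choice of $r_{ij}>0$ and $\phi_{ij}$ outside the zero set of a nonzero polynomial in $Z,Z^*$ is realized by Eqs. (3) and (4). The correspondence is analytic in both directions. There are no exceptions if $N=3$ or if the operator norm of $Z$ is below 1.*

(c) *The condition in (a) is sharp. If $V$ has no zero elements and one of these minors vanishes, a continuous family of inequivalent matrices shares its parameters.*

To prove (a), let $V'$ be any unitary matrix with the same parameters, in the same phase convention. Its last column is $t_N/\|t_N\|$, as is that of $V$. Suppose that the columns $k+1,\dots,N$ of $V'$ and $V$ agree. Column $k$ of $V'$ is a positive multiple of $(t_k,y)^T$, and orthogonality requires
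$$P_k^\dagger t_k+Q_k^\dagger y=0.$$
By Eq. (2), $Q_k$ is invertible. Hence $y$ is given by Eq. (3), and the columns $k$ agree. The first column is then fixed up to a phase.

For (b), the vectors (3) are mutually orthogonal by construction, and their ratios are the prescribed $z_{ij}$. The construction fails only if some $\det Q_k$ vanishes. These determinants are rational functions of $Z,Z^*$ which equal 1 at $Z=0$, so the product of their numerators is a nonzero polynomial. Where it does not vanish, Eqs. (3) and (4) are analytic, and Eq. (1) is their analytic inverse.

For $N=3$ only $Q_2=1$ occurs. If $\|Z\|<1$, the first $k$ rows of the normalized columns $k+1,\dots,N$ form a block of $Z$ times a diagonal contraction. Thus $\|C_k\|<1$, and $Q_k$ is invertible at every step.

For (c), suppose $\Delta_k=0$. There is a unit vector $v$, supported on the first $k$ components, such that $Vv$ is supported on the last $N-k$. The unitary matrices
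$$V\big(1+(e^{i\theta}-1)vv^\dagger\big)$$
differ from $V$ only below the diagonal, so they have the same parameters. A rephasing that fixes the elements in Eq. (1) can change only the first column. Since $V_{11}\ne0$, the vector $v$ is not proportional to $(1,0,\dots,0)^T$, so another column depends on $\theta$. The matrices are therefore inequivalent. This completes the proof.

Stopping the recursion after $n$ columns parametrizes $N\times n$ matrices with orthonormal columns, as needed for vector-like quarks.

The invariant measure is also explicit. If the rows are not rephased, so that all $z_{ij}$ are complex, the normalized Haar measure is
$$\prod_{k=2}^N\frac{(k-1)!}{\pi^{k-1}}\,\frac{|V_{kk}|^{2k}}{|\Delta_k|^2}\ \prod_{i<j}d^2z_{ij}.$$
Indeed, given the later columns, column $k$ is isotropic in the span of columns $1,\dots,k$. Projection of this space onto the first $k$ components has determinant $\Delta_k$. A standard Gaussian vector in it therefore projects to $\kappa t_k$, $\kappa\in\mathbb C$, with density $\pi^{-k}|\Delta_k|^{-2}\exp(-|\kappa|^2/|V_{kk}|^2)$. Integrating over $\kappa$ with the Jacobian $|\kappa|^{2k-2}$ gives the $k$th factor.

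We now turn to three generations. Order the columns as $(s,d,b)$ and the rows as $(t,u,c)$, $(c,t,u)$ or $(u,c,t)$. Then $\omega=\phi_{12}+\pi$ is exactly $\alpha$, $\beta$ or $\gamma$, respectively. With $x=r_{13}$, $y=r_{23}$ and $h=r_{12}$, the matrix before column normalization is
$$\begin{pmatrix}1+y^2-xyh\,e^{-i\omega}&-he^{i\omega}&x\\ (1+x^2)he^{-i\omega}-xy&1&y\\ -x-yh\,e^{-i\omega}&xh\,e^{i\omega}-y&1\end{pmatrix}.$$
Every $x,y,h>0$ and every $\omega$ is allowed and gives exactly one mixing matrix. Nothing singular happens at $\alpha=90^\circ$.

For four generations, order the rows as $(c,t,u,t')$ and the columns as $(b',s,d,b)$. The parameters (1) are then equivalent to
$$|V_{ub}|,\ |V_{cb}|,\ |V_{tb}|,\quad h_u=\Big|\frac{V_{ud}}{V_{cd}}\Big|,\quad h_t=\Big|\frac{V_{td}}{V_{cd}}\Big|,\quad h_s=\Big|\frac{V_{ts}}{V_{cs}}\Big|,\quad \beta,\ \gamma,\ \beta_s .$$
All nine refer only to the known quarks. Returning to the row order $(u,c,t,t')$, we find, up to column phases,
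$$w_d=\begin{pmatrix}-h_ue^{i\gamma}\\1\\-h_te^{-i\beta}\\ d_4\end{pmatrix},\qquad w_s=\begin{pmatrix}s_1\\1\\-h_se^{i\beta_s}\\ s_4\end{pmatrix},\qquad w_b=\begin{pmatrix}|V_{ub}|\\|V_{cb}|\\|V_{tb}|\\ b_4\end{pmatrix},$$
where
$$b_4=\sqrt{1-|V_{ub}|^2-|V_{cb}|^2-|V_{tb}|^2},\qquad d_4=\frac{h_u|V_{ub}|e^{i\gamma}+h_t|V_{tb}|e^{-i\beta}-|V_{cb}|}{b_4},$$
$$s_1=\frac{b_4G+d_4^*F}{b_4h_ue^{-i\gamma}+|V_{ub}|d_4^*},\qquad s_4=\frac{h_ue^{-i\gamma}F-|V_{ub}|G}{b_4h_ue^{-i\gamma}+|V_{ub}|d_4^*},$$
$$F=h_s|V_{tb}|e^{i\beta_s}-|V_{cb}|,\qquad G=1+h_th_se^{i(\beta+\beta_s)}.$$
The $b'$ column follows from the cofactors. These formulas are exact whenever $b_4>0$ and the last denominator is nonzero.

If the fourth generation is to decouple smoothly, one should instead use rows $(t',c,u,t)$ with the same columns. The angle $\gamma$ is still a parameter, and decoupling is the regular point $z_{12}=z_{13}=z_{14}=0$.

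## III. RELATIONS TO PARAMETRIZATIONS BY MODULI

Replace the ratios in Eq. (1) by the moduli $|V_{ij}|$, $i<j$. The resulting data are equivalent to those of Bjorken and Dunietz [9]. For $N=3$ they are, after relabelling, those of the cases $\alpha_1$, $\beta_2$ and $\gamma_3$ in Ref. [3].

With a positive diagonal and a positive last column, these data specify the strictly upper triangular part $E$ of $V$. We assume that all $\Delta_k\neq0$. By Eq. (2), this is the condition $\|C_k\|<1$ on $E$.

For a given $k$, write rows $1,\dots,k$ and columns $k,\dots,N$ of $V$ as
$$\begin{pmatrix}a&M\\x&b\end{pmatrix},\qquad x=V_{kk}.$$
The column $a$, the row $b$ and the block $M$ are parts of $E$. Define
$$c_k=-b(1-M^\dagger M)^{-1}M^\dagger a,$$
$$p_k=1-a^\dagger(1-MM^\dagger)^{-1}a,\qquad q_k=1-b(1-M^\dagger M)^{-1}b^\dagger .$$
The conditions $\|C_{k-1}\|<1$ and $\|C_k\|<1$ make $p_k$ and $q_k$ positive.

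**Result 2.**

(a) *The number of inequivalent unitary matrices with these data is $\prod_{k=2}^{N-1}n_k$, where $n_k$ is the number of positive solutions $x$ of*
$$|x-c_k|^2=p_kq_k. \tag{5}$$
*This number is 1 if $\|E\|<1$, and it is $2^{N-2}$ on a nonempty open set of data.*

(b) *For almost every $V$, these data and the single further modulus $|V_{N1}|$ determine $V$ up to rephasing.*

Equation (5) is the boundary of the disc in the completion problem for contractions [12]. We derive it directly.

Suppose that orthonormal columns $k+1,\dots,N$ have been built. Their lower square block $Q$ obeys $Q^\dagger Q=1-C_k^\dagger C_k$ and is invertible. Orthogonality fixes the lower part of column $k$ to be $-(Q^\dagger)^{-1}g$, with $g=M^\dagger a+b^\dagger x$. The only remaining condition is normalization:
$$\|a\|^2+|x|^2+g^\dagger(1-C_k^\dagger C_k)^{-1}g=1. \tag{6}$$
With $H=(1-M^\dagger M)^{-1}$, we have $(1-C_k^\dagger C_k)^{-1}=H+Hb^\dagger bH/q_k$. The left side of Eq. (6) then becomes $1-p_k+|x-c_k|^2/q_k$, which gives Eq. (5).

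This equation involves only $E$, so the roots for different $k$ can be chosen independently. For $k=1$ and $k=N$ we have $c_k=0$, and there is exactly one positive root. Different roots give different moduli and hence inequivalent matrices. This proves the product formula.

If $\|E\|<1$, the block $R$ displayed above has norm below 1 at $x=0$, since it is then a block of $E$. The Schur complement of $1-C_k^\dagger C_k$ in $1-R^\dagger R$ is therefore positive. This says that the left side of Eq. (6) is below 1 at $x=0$. The two roots then have opposite signs, so $n_k=1$.

To reach the maximum, take $E_{ij}=-2e_ie_j$ with $e_i>0$ and
$$e_1^2=\tfrac12+\tau,\qquad e_2^2=\dots=e_{N-1}^2=\tau,\qquad e_N^2=\tfrac12-(N-1)\tau,$$
where $\tau>0$ is small. Changing the sign of the last column of $E$ restores our convention without affecting Eq. (5). All the blocks have rank one, and $\|C_k\|^2=1-4k^2\tau^2<1$. With $D_k=2\tau+4k(k-1)\tau^2$, we get for $2\le k\le N-1$
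$$c_k=\frac{2\tau(1-D_k)}{D_k},\qquad \sqrt{p_kq_k}=\frac{4k(k-1)\tau^2}{D_k}.$$
As $\tau\to0$, these tend to 1 and 0, respectively. Every $n_k$ is thus 2, and this persists for nearby data.

For (b), consider the unitary matrices with positive diagonal and all $\Delta_k\ne0$. They form a connected analytic manifold, because the conditions $V_{kk}=0$ and $\Delta_k=0$ have real codimension two in $U(N)$.

For a nonempty $K\subset\{2,\dots,N-1\}$, define $V^K$ by keeping $E$ and replacing $V_{kk}$ by the other root, $2\,\mathrm{Re}\,c_k-V_{kk}$, for each $k\in K$. The construction above makes sense even if that root is not positive. Thus $V^K$ is analytic in $V$, and every other matrix with the data of $V$ is one of the $V^K$. It suffices to show that $|V^K_{N1}|^2-|V_{N1}|^2$ is not identically zero.

Pick $k\in K$, and let only $E_{1k}$, $E_{1N}$ and $E_{kN}$ be nonzero, taking them small and real. Both matrices then consist of a $3\times3$ block on the indices $1,k,N$ and diagonal signs elsewhere. In this block,
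$$|V_{N1}|^2=E_{1k}^2+E_{1N}^2+E_{kN}^2+x^2-1 .$$
The two roots $x$ are distinct, and their sum is $2c_k=-2E_{1k}E_{1N}E_{kN}/(1-E_{1N}^2)\neq0$. Their squares therefore differ, which proves (b).

It is natural to ask whether other moduli or other phases would avoid the extra measurement. Call a set of $n_r$ elements *balanced* if, after relabelling rows and columns, it consists of:

1. three elements of the upper left $3\times3$ block, not all in one row or column;
2. for each $l\ge4$, three of the six elements $V_{il},V_{li}$ with $i\le3$;
3. for each pair $4\le l<l'$, one of $V_{ll'}$ and $V_{l'l}$.

For $N=3$ this covers every choice of three independent moduli. For any $N$ it covers every choice of one element from each pair $V_{ij},V_{ji}$. These last choices are exactly the sets of $n_r$ moduli that are independent at first order around the unit matrix, where $|V_{ij}|\simeq|V_{ji}|$ and $|V_{ii}|\simeq1$.

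Let $X_N$ denote the unitary matrices without zero elements, taken up to rephasing.

**Result 3.** *Let $N\ge3$. Take the moduli of a balanced set and any $n_\phi$ further quantities, each of which is a weak phase or a real-valued analytic function on $X_N$. Then there is a nonempty open subset of $X_N$ in which every matrix shares all $(N-1)^2$ values with an inequivalent matrix.*

The proof is given in the Appendix. It shows that, on a suitable torus of matrices with fixed moduli, the remaining quantities define a map of even degree.

In particular, three moduli and one weak phase never give a single-valued parametrization of the $3\times3$ matrix. Reference [3] observed, by inspecting the nine Euler forms, that none of their phases equals $\alpha$, $\beta$ or $\gamma$. Result 3 gives a general reason. The Kobayashi–Maskawa phase and three moduli do determine $V$, so that phase cannot be any weak phase. This agrees with the appearance of $\det V$ in its invariant expression [8].

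Results 2 and 3 together also give a sharp count. A list of moduli and weak phases that contains the Bjorken–Dunietz moduli needs $(N-1)^2+1$ members to determine almost every $V$, and that many suffice.

## IV. WOLFENSTEIN-LIKE EXPANSIONS

Near the unit matrix, write $V=(1+Z+L)D$, with $L$ strictly lower triangular and $D$ positive and diagonal. Orthogonality of the columns reads
$$L=-Z^\dagger-\big[(Z+L)^\dagger(Z+L)\big]_{\rm low},$$
where "low" denotes the strictly lower triangular part. Iteration generates the Taylor series of the exact solution, with integer coefficients in $L$. With $\Omega=Z-Z^\dagger$, we obtain for any $N$
$$V=1+\Omega+[\Omega^2]_{\rm low}+\tfrac12[\Omega^2]_{\rm diag}+O(Z^3).$$
The parameters keep their exact meaning (1) at every order.

For three generations the series terminates, apart from column normalization. Define
$$\lambda=\Big|\frac{V_{cd}}{V_{ud}}\Big|,\qquad A\lambda^2=\Big|\frac{V_{cb}}{V_{tb}}\Big|,\qquad \zeta=-\frac{V_{ud}V_{ub}^*}{V_{cd}V_{cb}^*}=R_ue^{i\gamma}.$$
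In the usual order of rows and columns, $V$ is obtained exactly by normalizing the columns of
$$\begin{pmatrix}1&\lambda+A^2\lambda^5(1-\zeta^*)&A\lambda^3\zeta^*\\ -\lambda&1-A^2\lambda^6\zeta(1-\zeta^*)&A\lambda^2\\ A\lambda^3(1-\zeta)&-A\lambda^2(1+\lambda^2\zeta)&1\end{pmatrix}.$$
At leading order in each element this is Wolfenstein's matrix [13]. The parameter $\zeta$ is the $\bar\rho+i\bar\eta$ of Ref. [7], while $\lambda$ and $A$ differ from the conventional ones at higher order.

## V. CONCLUSION

We have extended the $\alpha$, $\beta$ and $\gamma$ parametrizations to any number of generations and removed their discrete ambiguity. Ratios of moduli and quartet phases determine the mixing matrix through linear equations, outside an exceptional set of measure zero that we have identified. For four generations, $\beta$, $\gamma$ and $\beta_s$ can serve as the three CP violating phases.

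With a balanced set of moduli in place of the ratios, no choice of weak phases is single-valued. For three generations this excludes every choice of three moduli and one weak phase. For $N\ge4$ we have not treated sets of moduli that are not balanced.

## APPENDIX: PROOF OF RESULT 3

Fixing the first row and column to be positive shows that $X_N$ is an analytic manifold of dimension $(N-1)^2$. It is connected, because each condition $V_{ij}=0$ has codimension two in $U(N)$.

Let $\mu$ denote the chosen moduli and $f$ the other $n_\phi$ quantities. We replace each real-valued quantity by its arctangent and regard it as an angle. Then $f$ takes values in the torus $T^{n_\phi}$.

### 1. A parity criterion

By a *family of tori* we mean a smooth injective map $e:Y\times T^{n_\phi}\to X_N$, with $Y$ an open ball in $\mathbb R^{n_r}$, such that $\mu(e(y,t))=y$. Its degree is the degree of the map $t\mapsto f(e(y,t))$. We claim that one family of even degree implies Result 3.

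If the Jacobian of $(\mu,f)$ vanishes identically, the constant rank theorem gives curves of constant data on the open set where the rank is maximal. The result then follows.

Otherwise the Jacobian is nonzero on a dense set, by analyticity. The image of $e$ is open by invariance of domain, so the image of $(\mu,f)\circ e$ has interior points. By Sard's theorem, one of them is a regular value. Its preimages lie on a single torus, and their number equals the degree modulo 2 [14]. There are therefore at least two. The map $(\mu,f)$ is locally invertible at both, which gives the required open set.

### 2. Three generations

We construct families of circles of pairwise inequivalent $3\times3$ unitary matrices $W$, without zero elements, on which the three chosen moduli are constant. Let $\nu=(\nu_{ij})$ be the winding numbers of the elements $W_{ij}$ around the circle.

*Case A: two of the chosen elements share a row or column.* The three moduli are then equivalent to those of one full row and one full column, which we relabel as the first. In the Kobayashi–Maskawa form, with $c_i=\cos\theta_i$ and $s_i=\sin\theta_i$,
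$$W=\begin{pmatrix}c_1&-s_1c_3&-s_1s_3\\ s_1c_2&c_1c_2c_3-s_2s_3e^{i\delta}&c_1c_2s_3+s_2c_3e^{i\delta}\\ s_1s_2&c_1s_2c_3+c_2s_3e^{i\delta}&c_1s_2s_3-c_2c_3e^{i\delta}\end{pmatrix},$$
these moduli fix the $\theta_i$, and $\delta$ runs over the circle.

Take neighbourhoods of the three points with $c_1=1/2$, $\theta_3=\pi/4$ and $\tan\theta_2=1/3,\ 3,\ 1$. No element vanishes on these circles. The first row and column do not wind, and $(\nu_{22},\nu_{23},\nu_{32},\nu_{33})$ equals $(0,0,1,1)$, $(1,1,0,0)$ and $(1,1,1,1)$, respectively. Hence the three families obey
$$\nu^{(3)}=\nu^{(1)}+\nu^{(2)}. \tag{A1}$$

*Case B: no two share a row or column.* Relabel the chosen elements as the diagonal. For a real unit vector $n$, let $[n]$ be the matrix of the cross product with $n$. Consider the unitary matrices
$$W=\cos\theta\,(1-nn^T)+\sin\theta\,[n]-e^{i\chi}nn^T$$
near $\theta=\chi=0$ and $(n_1^2,n_2^2,n_3^2)=(1/6,1/6,2/3)$, with $n_i>0$. No element vanishes there.

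At that point, the four invariants
$$|W_{11}|,\qquad |W_{22}|,\qquad |W_{12}|-|W_{21}|,\qquad \arg\frac{W_{11}W_{22}}{W_{12}W_{21}}$$
have a diagonal Jacobian with respect to $(n_1^2,n_2^2,\theta,\chi)$, with elements $-2,\ -2,\ 2n_3,\ -3/2$. Thus $(|W_{11}|,|W_{22}|,\theta,\chi)$ are local coordinates on $X_3$. Expanding the diagonal elements gives
$$|W_{11}|+|W_{22}|-|W_{33}|=1-\theta^2+\frac{\chi^2}{2}\sum_i\frac{n_i^2(1-n_i^2)}{1-2n_i^2}+O\big((\theta^2+\chi^2)^2\big).$$
The sum equals $-1/4$ at the chosen point. At fixed $|W_{11}|$ and $|W_{22}|$, the left side therefore has a nondegenerate maximum at $\theta=\chi=0$.

By the Morse lemma with parameters, the level sets just below this maximum form a smooth family of small circles. All three moduli are constant on each circle. The matrices stay close to one with no zero element, so
$$\nu=0. \tag{A2}$$

### 3. Further generations

Take $W$ in one of these families and set
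$$V=e^{\epsilon\Lambda}\begin{pmatrix}W&0\\0&1\end{pmatrix},\qquad \Lambda=\begin{pmatrix}0&u\\-u^\dagger&B\end{pmatrix},$$
where $B$ is anti-Hermitian with zero diagonal. Let $u_l$ be the column of $u$ belonging to generation $l$, and put $v_l=-u_l^\dagger W$. For $i,j\le3$ and $l,l'\ge4$, we have up to $O(\epsilon^2)$
$$V_{ij}=W_{ij},\quad V_{il}=\epsilon(u_l)_i,\quad V_{lj}=\epsilon(v_l)_j,\quad V_{ll'}=\delta_{ll'}+\epsilon B_{ll'}.$$

For each $l$, the balanced set selects three components $x_{l1},x_{l2},x_{l3}$ of $u_l$ and $v_l$. Number them so that $x_{l2}$ and $x_{l3}$ belong to the same vector. If these two vanish, one of the following holds for some number $\xi$:

- $u_l$ has the single component $(u_l)_i=\xi$, and $(v_l)_j=-\xi^*W_{ij}$ for all $j$;
- $v_l$ has the single component $(v_l)_j=\xi$, and $(u_l)_i=-\xi^*W_{ij}$ for all $i$.

Since $W$ has no zero elements, $x_{l1}=0$ then forces $u_l=0$. The three $x$'s are therefore real-linear coordinates for $u_l$. Moreover, at $(x_{l1},x_{l2},x_{l3})=(1,0,0)$, each of the three unselected components is, up to sign, a Laurent monomial in the $W_{ij}$ and $W_{ij}^*$. The form of this monomial depends only on the balanced set.

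Let $x_{ll'}$ be the selected element of $B$ for the pair $l<l'$, and take $x_{l1}>0$. We use $n_r$ radial variables: the three moduli of $W$ and all the $|x|$. We keep them near a central value with $x_{l1}=|x_{ll'}|=1$ and $|x_{l2}|=|x_{l3}|=\eta$. There are also $n_\phi$ angles: the position on the circle of $W$, and the arguments of $x_{l2}$, $x_{l3}$ and $x_{ll'}$. We first choose $\eta$ small, and then $\epsilon$ small.

Distinct values of these variables give inequivalent matrices. The generators $\Lambda$ span the orthogonal complement of the Lie algebra of $U(3)\times U(1)^{N-3}$. For small $\epsilon$, the factorization of $V$ into $e^{\epsilon\Lambda}$ and an element of this subgroup is therefore unique. A rephasing $V\to PVP'$ acts as
$$\Lambda\to P\Lambda P^\dagger,\qquad W\oplus1\to P(W\oplus1)P'.$$
If it relates two of our matrices, they have the same $W$, since distinct $W$ in a family are inequivalent. As $W$ has no zero elements, $P$ is a scalar on the first three indices. The conditions $x_{l1}>0$ then make all of $P$ a scalar, so the two matrices coincide.

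Divide the chosen moduli outside the $3\times3$ block by $\epsilon$. The chosen moduli then equal the radial variables up to $O(\epsilon)$, together with their first derivatives, uniformly in the angles. By the inverse function theorem, we can solve for the radial variables over a small ball of values of $\mu$. This gives a family of tori.

On these tori no element of $V$ vanishes. The phase of each element differs by less than $\pi/2$ from that of one of the following: $W_{ij}$, $1$, a selected $x$, $-x_{ll'}^*$, or one of the monomials above. Its winding numbers are those of that expression. Around the circle of $W$ they are linear in $\nu$, with coefficients depending only on the balanced set. Around the other angles they do not depend on which family of $W$ was used.

The degree is the determinant of the $n_\phi\times n_\phi$ matrix of winding numbers of $f$. A weak phase contributes a fixed integer combination of the windings of the elements, and a real-valued quantity contributes a zero row. One column of this matrix is therefore linear in $\nu$, and the other columns are fixed. Hence the degree is linear in $\nu$.

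In Case B the degree is zero, by Eq. (A2). In Case A, Eq. (A1) gives $\deg^{(3)}=\deg^{(1)}+\deg^{(2)}$, so the three degrees cannot all be odd. In either case there is a family of even degree, which proves Result 3.

## References

[1] N. Cabibbo, Phys. Rev. Lett. 10, 531 (1963); M. Kobayashi and T. Maskawa, Prog. Theor. Phys. 49, 652 (1973).

[2] H. Fritzsch and Z.-Z. Xing, Phys. Rev. D 57, 594 (1998).

[3] G.-N. Li, H.-H. Lin, D. Xu and X.-G. He, "The $\alpha$, $\beta$ and $\gamma$ parameterizations of CP violating CKM phase," arXiv preprint (April 2012).

[4] A. J. Buras, F. Parodi and A. Stocchi, JHEP 01 (2003) 029.

[5] R. Aleksan, B. Kayser and D. London, Phys. Rev. Lett. 73, 18 (1994), hep-ph/9403341.

[6] P. F. Harrison, S. Dallison and W. G. Scott, arXiv:0904.3077.

[7] J. Charles et al. (CKMfitter Group), Eur. Phys. J. C 41, 1 (2005).

[8] M. J. S. Yang, arXiv:2508.10249; arXiv:2508.17866; arXiv:2603.08071.

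[9] J. D. Bjorken and I. Dunietz, Phys. Rev. D 36, 2109 (1987).

[10] G. Auberson, A. Martin and G. Mennessier, Commun. Math. Phys. 140, 523 (1991).

[11] N. Mukunda, Arvind, S. Chaturvedi and R. Simon, quant-ph/0107006; C. Jarlskog, math-ph/0510034; S. Chaturvedi, V. Gupta, G. Sánchez-Colón and N. Mukunda, arXiv:1006.4863.

[12] S. Parrott, J. Funct. Anal. 30, 311 (1978); C. Davis, W. M. Kahan and H. F. Weinberger, SIAM J. Numer. Anal. 19, 445 (1982).

[13] L. Wolfenstein, Phys. Rev. Lett. 51, 1945 (1983).

[14] J. Milnor, *Topology from the Differentiable Viewpoint* (University Press of Virginia, 1965).
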